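\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Maps preserving Thompson's metric]{Maps on open subsets of cones preserving Thompson's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the surjective isometries of Thompson's metric between the open cones of arbitrary complete order unit spaces. Each of them is the direct sum of a linear order isomorphism and a gauge-reversing map. This was known in finite dimensions and for special classes of cones, such as those of JB-algebras. We prove that the description is in fact local: every isometry between connected open subsets of two cones extends uniquely to the whole cones. Consequently, an arbitrarily small Thompson ball determines the space up to order isomorphism, and a single local symmetry forces it to be a JB-algebra. We also obtain a local Wigner type theorem for the max-relative entropy.
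\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in geometry and in mathematical physics is that a map which preserves one numerical quantity has to preserve much more. By the Mazur--Ulam theorem, surjective isometries of real normed spaces are affine. Mankiewicz \cite{Man} showed that the same holds for isometries between connected open subsets, and Wigner's theorem is a statement of the same kind about quantum states. In this paper we study such rigidity for Thompson's metric \cite{Tho}. It is defined on the interior of the cone of any order unit space, and on positive definite operators it is the symmetrized max-relative entropy of \cite{Dat}.

We use the following notation. The letters $V,W$ denote real order unit spaces which are complete in the order unit norm. We write $V^+$ for the closed cone of $V$ and $C_V$ for its interior. A \emph{state} is a positive linear functional with value $1$ at the order unit, and the extreme points of the set of states are the \emph{pure states}. An element $v$ belongs to $V^+$ if and only if $s(v)\ge0$ for all pure states $s$. For these facts we refer to \cite{Alf}. A \emph{linear order isomorphism} is a linear bijection $V\to W$ which maps $V^+$ onto $W^+$.

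\begin{definition}\label{D:1}
For $x,z\in C_V$, the \emph{gauge} and \emph{Thompson's metric} are
\[
M(x/z)=\inf\{\lambda>0: x\le\lambda z\},\qquad
d(x,z)=\log\max\{M(x/z),M(z/x)\}.
\]
The open ball of $d$ with centre $x$ and radius $r$ is denoted by $B(x,r)$. A map $\psi$ from a subset of $C_V$ into $C_W$ is \emph{gauge-preserving}, respectively \emph{gauge-reversing}, if
\[
M(\psi(x)/\psi(z))=M(x/z),\quad\text{respectively}\quad M(\psi(x)/\psi(z))=M(z/x)
\]
for all $x,z$ in its domain. A map from an open subset of $C_V$ into $C_W$ is a \emph{local isometry} if each point has a neighbourhood which is mapped isometrically onto an open set.
\end{definition}

\begin{remark}
We record some elementary consequences. Each $x\in C_V$ defines an equivalent norm $\norm{v}_x=\inf\{\lambda>0:-\lambda x\le v\le\lambda x\}$. With $s$ running through the states,
\begin{equation}\label{E:states}
\norm{v}_x=\max_s\frac{|s(v)|}{s(x)},\qquad d(x,z)=\max_s|\log s(x)-\log s(z)|.
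\end{equation}
Hence the balls $B(x,r)$ are convex and norm open. The mean value theorem for the logarithm gives
\begin{equation}\label{E:comp}
e^{-r}\norm{p-q}_x\le d(p,q)\le e^r\norm{p-q}_x\qquad(p,q\in B(x,r)).
\end{equation}
A local isometry $\phi$ maps $B(x,r)$ onto $B(\phi(x),r)$ for all small $r$. Gauge-preserving maps are isometric, order preserving and homogeneous of degree $1$ on their domains. Gauge-reversing maps are isometric, order reversing and homogeneous of degree $-1$. The basic example of the latter is the inversion on the open cone of a unital JB-algebra.
\end{remark}

Let us summarize the earlier work. Moln\'ar \cite{Mol} found the surjective Thompson isometries of the invertible positive operators on a Hilbert space. Symmetric cones were treated by Bosch\'e \cite{Bos}, unital $C^*$-algebras by Hatori and Moln\'ar \cite{HM}, and JB-algebras by Lemmens, Roelands and Wortel \cite{LRW19}. Local-to-global results for the cones of JB-algebras are the subject of a recent preprint of Hatori \cite{Hat}. Outside the algebraic setting there are results on strictly convex cones \cite{LR,LRW18} and on Thompson geometries isometric to Banach spaces \cite{Wal2}.

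The closest result is due to Walsh \cite{Wal}. He proved that in finite dimensions every surjective Thompson isometry splits into a gauge-preserving and a gauge-reversing part. The two kinds of parts are now understood in all dimensions. Gauge-preserving bijections between open cones are linear by the theorem of Noll and Sch\"affer \cite{NS,Sch}. Gauge-reversing ones exist only for JB-algebras, as Roelands and Tiersma \cite{RT} showed after partial results in \cite{Wal,LRW25}. These works leave open whether Walsh's splitting holds for general order unit spaces.

We show that it does, and that it suffices for the isometry to be given on an arbitrarily small open set. To our knowledge the local statement is new even in finite dimensions.

One step of our proof resembles an idea of Chen, Geh\'er, Liu, Moln\'ar, Virosztek and Wong \cite{CGLMVW}. To study the preservers of the quantum $\chi^2_\alpha$-divergence $K_\alpha$, they regard the difference $K_\alpha(X\|B)-K_\alpha(X\|C)$ as a function of the free variable $X$. It is bounded below when $B\le C$, and then its infimum is $\tr B-\tr C$. In this way a preserver is forced to respect the normalization, and it is subsequently identified on the pure states. We consider the difference
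\[
z\longmapsto\max\{d(z,a),d(z,b)\}-d(z,x).
\]
Its constancy on a ball encodes order relations between $a$, $b$ and $x$. Evaluated at pure states, these relations show how an isometry acts on scalar multiples.

\section{The main results}

We call $V=V_1\oplus V_2$ an \emph{order direct sum} if both associated projections are positive. We write $x=x_1+x_2$ for the corresponding decomposition of an element. The summands are complete order unit spaces, we have $C_V=C_{V_1}+C_{V_2}$, and
\begin{equation}\label{E:sum}
M(x/z)=\max_i M(x_i/z_i),\qquad d(x,z)=\max_i d(x_i,z_i).
\end{equation}
A summand may be zero, in which case it is simply omitted from such formulas.

Suppose that $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$ are order direct sums, $\Lambda:V_1\to W_1$ is a linear order isomorphism and $\Psi:C_{V_2}\to C_{W_2}$ is a gauge-reversing bijection. By \eqref{E:sum}, the formula
\begin{equation}\label{E:standard}
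F(x_1+x_2)=\Lambda x_1+\Psi(x_2)
\end{equation}
defines an isometry of $C_V$ onto $C_W$. We call such maps \emph{standard}. Our main theorem says that there are no other isometries, even locally.

\begin{theorem}\label{T:main}
Let $V,W$ be complete order unit spaces, let $U\subseteq C_V$ be a nonempty connected open set, and let $\phi:U\to C_W$ be a local isometry for Thompson's metric. Then $\phi$ is the restriction of a unique standard map. In particular, every isometry of $C_V$ onto $C_W$ is standard.
\end{theorem}

If $\dim V=\dim W<\infty$, then by invariance of domain the theorem applies to every distance preserving map $U\to C_W$. In general the openness of the image cannot be dropped, as the isometric embedding $x\mapsto(x,\sqrt x)$ of $(0,\infty)$ into $(0,\infty)^2$ shows.

Combined with \cite{RT}, the theorem gives an explicit formula.

\begin{proposition}\label{P:jordan}
Let $\phi$ be as in Theorem \ref{T:main}. Then there are an order direct sum $V=V_1\oplus V_2$, a unital JB-algebra structure on $V_2$ whose cone of squares is $V_2^+$, and a linear order isomorphism $T:V\to W$ such that
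\[
\phi(x)=T(x_1+x_2^{-1})\qquad(x\in U).
\]
In particular, if some ball of $C_V$ is isometric to some ball of $C_W$, then $V$ and $W$ are linearly order isomorphic.
\end{proposition}

The next statement is a local form of \cite[Theorem 1.2]{RT}, where the symmetry is required to act on the whole cone.

\begin{proposition}\label{P:symmetry}
A complete order unit space $V$ is a unital JB-algebra with cone of squares $V^+$ if and only if some ball $B(x_0,r)\subseteq C_V$ has an involutive isometry for which $x_0$ is an isolated fixed point.
\end{proposition}

Finally, we consider normalized elements. For a state $\omega$ of $V$ put $\Sigma_\omega=\{x\in C_V:\omega(x)=1\}$. On this set $\log M(x/z)$ is the Funk distance, and for density matrices it is the max-relative entropy.

\begin{proposition}\label{P:slice}
Let $\omega,\omega'$ be states of $V,W$. Every gauge-preserving bijection from a nonempty connected relatively open subset of $\Sigma_\omega$ onto a relatively open subset of $\Sigma_{\omega'}$ is the restriction of a linear order isomorphism $T:V\to W$ with $\omega'\circ T=\omega$.

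In particular, a bijection between nonempty connected relatively open sets of invertible $n\times n$ density matrices which preserves the max-relative entropy is a unitary or antiunitary conjugation.
\end{proposition}

\section{Proofs}

The earlier methods are not available in our situation. Those used for JB-algebras rely on an algebraic structure which a general cone does not have. Walsh works on the horofunction boundary, where a locally defined map does not act. For the same reason we cannot apply \cite{Sch} or \cite{RT} to the two parts of a local isometry.

The proof of Theorem \ref{T:main} has three parts. We first split $\phi$ near a point, then show that the gauge-preserving part is linear, and finally continue the gauge-reversing part to the whole cone. The propositions are proved in the last subsection.

\subsection{Proof of Theorem \ref{T:main} --- part one}\label{S:one}

In this subsection $\phi$ is an isometry of $B(x_0,4\delta)\subseteq C_V$ onto $B(y_0,4\delta)\subseteq C_W$, where $y_0=\phi(x_0)$ and $\delta>0$.

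We need a classical property of pure states, see \cite[Section I.4]{Alf}, and include its short proof.

\begin{lemma}\label{L:pure}
If $s$ is a pure state of $V$ and $a,b\in V$, then
\[
\inf\{s(z):z\ge a,\ z\ge b\}=\max\{s(a),s(b)\}.
\]
\end{lemma}

\begin{proof}
The left hand side, denoted by $\pi(a,b)$, is sublinear on $V\times V$. By the Hahn--Banach theorem there are linear functionals $s_1,s_2$ with $s_1(v)+s_2(w)\le\pi(v,w)$ for all $v,w$, with equality at $(a,b)$. For $v\le0$ we have $\pi(v,0)=\pi(0,v)=0$, so $s_1,s_2$ are positive. From $\pi(v,v)=s(v)$ we get $s_1+s_2=s$. As $s$ is pure, $s_1=\lambda s$ and $s_2=(1-\lambda)s$ with $\lambda\in[0,1]$. Thus $\pi(a,b)\le\max\{s(a),s(b)\}$, and the reverse inequality is trivial.
\end{proof}

The following claim extracts the order from a difference of distances.

\begin{claim}\label{C:difference}
Let $a,b,x\in C_V$ and $r>0$, and assume that
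\begin{equation}\label{E:difference}
\max\{d(z,a),d(z,b)\}-d(z,x)=r\qquad(z\in B(x,3r)).
\end{equation}
Then $\{s(a),s(b)\}=\{e^rs(x),e^{-r}s(x)\}$ for every pure state $s$.
\end{claim}

\begin{proof}
The choice $z=x$ shows that $a$ and $b$ lie between $e^{-r}x$ and $e^rx$. If $z\in B(e^{-2r}x,r)$, then $z\in B(x,3r)$ and $z\le e^{-r}x$. Therefore $d(z,c)=\log M(c/z)$ for $c=a,b,x$, and \eqref{E:difference} becomes
\[
\max\{M(a/z),M(b/z)\}=M(e^rx/z).
\]
Both sides are homogeneous of degree $-1$ in $z$, so the equality also holds on $B(e^rx,r)$. Consequently, an element of this ball which majorizes $a$ and $b$ majorizes $e^rx$.

Now let $w\in V$ be any upper bound of $a$ and $b$. For small $t>0$ the element $(1-t)e^rx+tw$ is an upper bound of $a$ and $b$ lying in $B(e^rx,r)$. It thus majorizes $e^rx$, which means that $w\ge e^rx$. Hence $e^rx$ is the least upper bound of $a$ and $b$, and Lemma \ref{L:pure} gives
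\[
\max\{s(a),s(b)\}=e^rs(x).
\]

Similarly, for $z\in B(e^{2r}x,r)$ the equality \eqref{E:difference} reads
\[
\max\{M(z/a),M(z/b)\}=M(z/e^{-r}x).
\]
By homogeneity it holds on $B(e^{-r}x,r)$, and the same convexity argument shows that $e^{-r}x$ is the greatest lower bound of $a$ and $b$. Applying Lemma \ref{L:pure} to $-a,-b$ we obtain $\min\{s(a),s(b)\}=e^{-r}s(x)$.
\end{proof}

\begin{claim}\label{C:flows}
There are order direct sums $V=V_1\oplus V_2$ and $W=W_1\oplus W_2$ such that, for $x\in B(x_0,\delta)$ and $|t|<\delta$,
\begin{align}
\phi(e^tx_1+e^{-t}x_2)&=e^t\phi(x),\label{E:flow1}\\
\phi(e^tx)&=e^t\phi(x)_1+e^{-t}\phi(x)_2.\label{E:flow2}
\end{align}
\end{claim}

\begin{proof}
For such $x$ and $t$ put $\tau_t(x)=\phi^{-1}(e^t\phi(x))$. By \eqref{E:states},
\[
\max\{d(w,e^ry),d(w,e^{-r}y)\}-d(w,y)=r\qquad(w,y\in C_W,\ r>0).
\]
If $0<r<\delta$, then $B(x,3r)\subseteq B(x_0,4\delta)$, so \eqref{E:difference} holds with $a=\tau_r(x)$ and $b=\tau_{-r}(x)$. By Claim \ref{C:difference}, for each pure state $s$ there is a sign $\eps\in\{1,-1\}$ with
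\begin{equation}\label{E:sign}
s(\tau_r(x))=e^{\eps r}s(x),\qquad s(\tau_{-r}(x))=e^{-\eps r}s(x).
\end{equation}
For fixed $s$, this sign depends continuously on $(x,r)$ in the connected set $B(x_0,\delta)\times(0,\delta)$. Hence it depends on $s$ only, and we denote it by $\eps(s)$.

Fix $r$. For $v\in B(x_0,\delta)$ the element $Pv=(\tau_r(v)-e^{-r}v)/(e^r-e^{-r})$ satisfies
\begin{equation}\label{E:projection}
s(Pv)=\begin{cases}s(v)&\text{if }\eps(s)=1,\\0&\text{if }\eps(s)=-1.\end{cases}
\end{equation}
The ball spans $V$ and the pure states separate points. So for every $v\in V$ there is exactly one $Pv\in V$ satisfying \eqref{E:projection}. Since the pure states also determine the order, $P$ is a linear projection such that $P$ and $I-P$ are positive. Put $V_1=PV$ and $V_2=(I-P)V$. Then \eqref{E:sign} says that $\tau_t(x)=e^tx_1+e^{-t}x_2$, which is \eqref{E:flow1}. The same reasoning applied to $\phi^{-1}$ gives the decomposition of $W$ and \eqref{E:flow2}.
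\end{proof}

\begin{claim}\label{C:split}
Let $\rho=\delta/4$. We have $V_i=\{0\}$ if and only if $W_i=\{0\}$, and
\[
\phi(x)=\psi_1(x_1)+\psi_2(x_2)\qquad(x\in B(x_0,\rho)),
\]
where $\psi_i$ is a bijection from $B((x_0)_i,\rho)\subseteq C_{V_i}$ onto $B((y_0)_i,\rho)\subseteq C_{W_i}$. The map $\psi_1$ is gauge-preserving and $\psi_2$ is gauge-reversing.
\end{claim}

\begin{proof}
Let $x\in B(x_0,\rho)$. Apply \eqref{E:flow2} with $t=\delta/2$ at the points $e^{\pm\delta/2}x_1+e^{\mp\delta/2}x_2$ of $B(x_0,\delta)$, and then use \eqref{E:flow1}. This yields
\begin{align*}
\phi(e^\delta x_1+x_2)&=e^\delta\phi(x)_1+\phi(x)_2,\\
\phi(x_1+e^\delta x_2)&=\phi(x)_1+e^{-\delta}\phi(x)_2.
\end{align*}
The assertion on zero summands follows from the injectivity of $\phi$.

Let $z\in B(x_0,\rho)$ as well, so that $d(x,z)=d(\phi(x),\phi(z))<\delta/2$. If $V_1\ne\{0\}$, then \eqref{E:sum} gives
\begin{align*}
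d(e^\delta x_1+x_2,z)&=\delta+\log M(x_1/z_1),\\
d(e^\delta\phi(x)_1+\phi(x)_2,\phi(z))&=\delta+\log M(\phi(x)_1/\phi(z)_1).
\end{align*}
Indeed, the displayed terms exceed $\delta/2$, while all competing terms in the maxima are smaller than $\delta/2$. The left hand sides are equal, so
\[
M(\phi(x)_1/\phi(z)_1)=M(x_1/z_1).
\]
If $V_2\ne\{0\}$, the second formula for $\phi$ gives in the same way
\[
M(\phi(z)_2/\phi(x)_2)=M(x_2/z_2).
\]
In particular, $\phi(x)_i=\phi(z)_i$ if and only if $x_i=z_i$. By \eqref{E:sum}, the balls $B(x_0,\rho)$ and $B(y_0,\rho)$ are the products of the corresponding balls in the summands, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} --- part two}\label{S:two}

We now study the two parts separately. In this subsection $V,W$ are again arbitrary nonzero complete order unit spaces, and
\[
\psi:B(x_0,\rho)\to B(y_0,\rho),\qquad\psi(x_0)=y_0,
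\]
is a gauge-preserving or gauge-reversing bijection. The norms $\norm{\cdot}_x$ with $x\in B(x_0,\rho)$ are uniformly equivalent, and the same is true in $W$. We therefore omit the subscript in estimates of the form $O(\cdot)$. All such estimates are uniform in the base point over the indicated ball.

Our tool is a quantitative Mazur--Ulam lemma. Midpoint estimates for almost isometric maps go back to Gevirtz \cite{Gev}, and the proof below adapts the reflection argument of Vogt and V\"ais\"al\"a \cite{Vog,Vai}.

\begin{lemma}\label{L:midpoint}
Let $T:A\to A'$ be a bijection between subsets of normed spaces such that $T$ and $T^{-1}$ are $(1+\eta)$-Lipschitz, where $0<\eta\le1/2$. Let $p,q\in A$ be distinct, $m=(p+q)/2$ and $h=\norm{p-q}/2$. Suppose that $A$ contains the open balls of radius $3h$ around $p$ and $q$, and that $A'$ contains those around $Tp$ and $Tq$. Then
\[
\Delta:=\norm{Tp+Tq-2Tm}\le41\eta h.
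\]
\end{lemma}

\begin{proof}
Consider the reflections $Rz=p+q-z$ and $R'z=Tp+Tq-z$, and the partially defined maps
\[
G_0=RT^{-1}R'T,\qquad G_{n+1}=RG_n^{-1}RG_n.
\]
Each $G_n$ fixes $p$ and $q$. It is a word in $R,R',T^{\pm1}$ containing $2^{n+1}$ letters $T^{\pm1}$, so it is Lipschitz on its domain with constant $L_n=(1+\eta)^{2^{n+1}}$. Choose $N\ge0$ with $1/2<2^{N+1}\eta\le1$. Then $L_N\le e$.

Let $n\le N$ and evaluate $G_n$ letter by letter at $p$ and at $m$. The image of $p$ is always one of $p,q,Tp,Tq$, and the image of $m$ stays within distance $eh<3h$ of it. Hence $G_nm$ is defined. Put $\delta_n=\norm{G_nm-m}$. As $R$ is an isometry fixing $m$,
\[
\delta_0=\norm{T^{-1}R'Tm-m}\ge\frac{\norm{R'Tm-Tm}}{1+\eta}=\frac{\Delta}{1+\eta},
\]
and for $n<N$,
\[
\delta_{n+1}=\norm{G_n^{-1}RG_nm-m}\ge\frac{\norm{RG_nm-G_nm}}{L_n}=\frac{2\delta_n}{L_n}.
\]
Since $(1+\eta)L_0\cdots L_{N-1}\le L_N\le e$, we get $\delta_N\ge2^N\Delta/e$. On the other hand, $\delta_N\le\norm{G_Nm-p}+\norm{p-m}\le(e+1)h$. Using $2^{-N}<4\eta$ we conclude that $\Delta\le4e(e+1)\eta h\le41\eta h$.
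\end{proof}

\begin{claim}\label{C:derivative}
For each $x\in B(x_0,\rho/4)$ there is a linear bijection $D_x:V\to W$ such that
\begin{equation}\label{E:taylor}
\psi(x+v)=\psi(x)+D_xv+O(\norm{v}^2)
\end{equation}
for small $v$. The operators $D_x$ and $D_x^{-1}$ are uniformly bounded. If $\psi$ is gauge-preserving, then $D_x$ is a linear order isomorphism and $D_xx=\psi(x)$. If $\psi$ is gauge-reversing, then $-D_x$ is a linear order isomorphism and $D_xx=-\psi(x)$.
\end{claim}

\begin{proof}
First let $x\in B(x_0,\rho/2)$, let $h=\norm{v}_x>0$ be small, and put $r=10h$. The isometry $\psi$ maps $A=B(x,r)$ onto $A'=B(\psi(x),r)$. By \eqref{E:comp}, this restriction and its inverse are $e^{2r}$-Lipschitz for the norms $\norm{\cdot}_x$ and $\norm{\cdot}_{\psi(x)}$.

For small $h$, the sets $A$ and $A'$ contain the norm balls of radius $5h$ around $x$ and $\psi(x)$, and the points $\psi(x\pm v)$ are within $2h$ of $\psi(x)$. Thus Lemma \ref{L:midpoint} applies to $p=x+v$ and $q=x-v$ with $\eta=e^{2r}-1=O(h)$. It gives
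\begin{equation}\label{E:second}
\psi(x+v)+\psi(x-v)-2\psi(x)=O(\norm{v}^2).
\end{equation}

Now let $x\in B(x_0,\rho/4)$. By \eqref{E:second}, applied at $x+2^{-n-1}v$, consecutive terms of the sequence $2^n(\psi(x+2^{-n}v)-\psi(x))$ differ by $O(2^{-n}\norm{v}^2)$ as soon as $2^{-n}v$ is small. Since $W$ is complete, the sequence has a limit $D_xv$ for every $v\in V$, and summing the differences gives \eqref{E:taylor}.

Clearly $D_x(2v)=2D_xv$. Applying \eqref{E:second} at the midpoint of $x+2^{-n}v$ and $x+2^{-n}w$ and passing to the limit, we find
\[
D_xv+D_xw=2D_x\bigl((v+w)/2\bigr)=D_x(v+w).
\]
As $\psi$ is Lipschitz, $\norm{D_xv}=O(\norm{v})$. So $D_x$ is a bounded linear map, and it is the Fr\'echet derivative of $\psi$ at $x$. All this also holds for $\psi^{-1}$, whose derivative at $\psi(x)$ is the inverse of $D_x$ by the chain rule. The remaining assertions follow by differentiation from the monotonicity of $\psi$ and $\psi^{-1}$ and the homogeneity of $\psi$.
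\end{proof}

In the gauge-preserving case the estimate \eqref{E:second} improves itself. This leads to a local version of the Noll--Sch\"affer theorem.

\begin{claim}\label{C:linear}
Every gauge-preserving bijection from a nonempty connected open subset of $C_V$ onto an open subset of $C_W$ is the restriction of a linear order isomorphism $V\to W$.
\end{claim}

\begin{proof}
A linear map is determined by its restriction to an open set. By connectedness it is therefore enough to show that a gauge-preserving $\psi$ as above agrees with $D_{x_0}$ near $x_0$.

Let $x\in B(x_0,\rho/8)$, let $r$ be small, and let $z\in B(x,r)$. From \eqref{E:taylor} and $D_zz=\psi(z)$ we obtain
\[
\psi(x)=\psi(z)+D_z(x-z)+O(r^2)=D_zx+O(r^2).
\]
Hence $D_zx\le(1+cr^2)\psi(x)$ with a constant $c>0$ independent of $x,z,r$. The positive operator $D_z$ maps the order interval $[-x,x]$ into $[-D_zx,D_zx]$, so
\[
\norm{D_zv}_{\psi(x)}\le(1+cr^2)\norm{v}_x\qquad(v\in V).
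\]
Since $B(x,r)$ is convex, $\psi$ is $(1+cr^2)$-Lipschitz on it for the norms $\norm{\cdot}_x$ and $\norm{\cdot}_{\psi(x)}$. After enlarging $c$, the same holds for $\psi^{-1}$ on $B(\psi(x),r)$. We may thus repeat the derivation of \eqref{E:second} with $\eta=O(h^2)$, and we get
\[
\psi(x+v)+\psi(x-v)-2\psi(x)=O(\norm{v}^3)\qquad(x\in B(x_0,\rho/8)).
\]

By Schwarz's classical theorem, a continuous real function on an interval whose second symmetric derivative vanishes everywhere is affine. We apply this to $s\circ\psi$ along segments, for each state $s$ of $W$, and see that $\psi$ is affine on $B(x_0,\rho/8)$. On this ball, therefore, $\psi(x)=\psi(x_0)+D_{x_0}(x-x_0)=D_{x_0}x$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} --- part three}\label{S:three}

We keep the notation of Subsection \ref{S:two} and assume that $\psi$ is gauge-reversing. Let $G_V$ and $G_W$ be the groups of linear order automorphisms of $V$ and $W$. They act isometrically on the open cones.

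Globally defined gauge-reversing maps are known to produce many linear automorphisms \cite{Wal,LRW25,RT}. We first show that a local one does so too.

\begin{claim}\label{C:orbit}
The orbit $G_Vx_0$ is dense in $C_V$.
\end{claim}

\begin{proof}
For $x$ near $x_0$ the operator $g_x=D_x^{-1}D_{x_0}$ belongs to $G_V$. By Claim \ref{C:derivative},
\begin{align*}
g_xx_0=-D_x^{-1}\psi(x_0)
&=-D_x^{-1}\bigl(\psi(x)+D_x(x_0-x)\bigr)+O(\norm{x-x_0}^2)\\
&=2x-x_0+O(\norm{x-x_0}^2).
\end{align*}
Given $z$ near $x_0$, we take $x=(x_0+z)/2$ and get $g_xx_0=z+O(\norm{z-x_0}^2)$.

Put $f(z)=\dist(z,G_Vx_0)$, the distance being taken in the metric $d$. By the above and \eqref{E:comp}, there is $\eps>0$ such that $f(z)\le d(z,x_0)/2$ whenever $d(z,x_0)<\eps$. Since $f$ is $G_V$-invariant, the same holds with any point of the orbit in place of $x_0$. Thus $f(z)<\eps$ implies $f(z)\le f(z)/2$, that is, $f(z)=0$. The continuous function $f$ on the connected set $C_V$ vanishes at $x_0$ and omits the interval $(0,\eps)$, so it is identically zero.
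\end{proof}

\begin{claim}\label{C:extension}
The map $\psi$ extends to a gauge-reversing bijection from $C_V$ onto $C_W$.
\end{claim}

\begin{proof}
We use the usual construction of a developing map. By Claim \ref{C:orbit}, the balls $B_g=B(gx_0,\rho)$ with $g\in G_V$ cover $C_V$. On $B_g$ we have the gauge-reversing bijection $\chi_g=\psi\circ g^{-1}$ onto $B(y_0,\rho)$. If $B_g\cap B_{g'}$ is nonempty, then it is convex, so $\chi_{g'}\circ\chi_g^{-1}$ is a gauge-preserving bijection between connected open subsets of $C_W$. By Claim \ref{C:linear}, there is $k\in G_W$ with $\chi_{g'}=k\circ\chi_g$ on $B_g\cap B_{g'}$.

Consider the space of all germs of the maps $k\circ\chi_g$, where $k\in G_W$ and $g\in G_V$. Fix $g$. By the previous paragraph, each such germ at a point of $B_g$ is the germ of $k\circ\chi_g$ for some $k$. This $k$ is unique, because $\chi_g$ is open and $k$ is linear. Hence the space of germs is a covering space of $C_V$ which is trivial over each $B_g$.

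The cone $C_V$ is convex, hence simply connected, so the covering has a section through the germ of $\psi$ at $x_0$. This section is a map $\Psi:C_V\to C_W$ which extends $\psi$ and has the form $k\circ\chi_g$ on each $B_g$. In the same way $\psi^{-1}$ gives a map $\Psi':C_W\to C_V$.

Near every point, $\Psi'\circ\Psi$ is a gauge-preserving bijection between open sets. By Claim \ref{C:linear} and the connectedness of $C_V$, it is the restriction of a single linear map. It is the identity near $x_0$, hence everywhere. Likewise $\Psi\circ\Psi'$ is the identity, so $\Psi$ is bijective.

Finally, any segment in $C_V$ can be divided into finitely many pieces, each contained in some $B_g$. Doing this for the segment from $x$ to $z$, where $x\le z$ or $z=\lambda x$, we see that $\Psi$ is order reversing and homogeneous of degree $-1$. The same is true for $\Psi^{-1}=\Psi'$. Therefore $x\le\lambda z$ is equivalent to $\Psi(z)\le\lambda\Psi(x)$, which means that $\Psi$ is gauge-reversing.
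\end{proof}

\begin{claim}\label{C:unique}
Two standard maps $F,F':C_V\to C_W$ which agree on a nonempty open set $O$ are equal.
\end{claim}

\begin{proof}
We mark the data of $F'$ in \eqref{E:standard} with primes. For $x\in O$ and small $t$,
\[
F(e^tx_1+e^{-t}x_2)=e^tF(x)=F'(e^tx_1'+e^{-t}x_2')=F(e^tx_1'+e^{-t}x_2').
\]
Since $F$ is injective, $x_i=x_i'$. As $O$ spans $V$, the two decompositions of $V$ coincide. Considering the inverse maps we obtain the same for $W$. Now $\Lambda$ and $\Lambda'$ agree on an open set, so they are equal. The map $(\Psi')^{-1}\circ\Psi$ is linear by Claim \ref{C:linear} and is the identity on an open set, so $\Psi=\Psi'$.
\end{proof}

We can now finish the proof of Theorem \ref{T:main}. Let $x_0\in U$. By Claim \ref{C:split}, near $x_0$ the map $\phi$ is the direct sum of a gauge-preserving and a gauge-reversing bijection between balls. By Claims \ref{C:linear} and \ref{C:extension}, the first extends to a linear order isomorphism and the second to a gauge-reversing bijection between the whole open cones of the summands. Hence $\phi$ agrees near $x_0$ with a standard map $F_{x_0}$. By Claim \ref{C:unique}, this map is unique and is a locally constant function of $x_0$. As $U$ is connected, it does not depend on $x_0$. \qed

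\subsection{The proofs of Propositions \ref{P:jordan}, \ref{P:symmetry} and \ref{P:slice}}

For the first two propositions we use the following result of Roelands and Tiersma \cite[Theorem 1.1]{RT}. \emph{A complete order unit space carries a JB-algebra structure, with the order unit as unit and the given cone as cone of squares, if and only if its open cone admits a gauge-reversing bijection onto itself.}

\begin{proof}[Proof of Proposition \ref{P:jordan}]
Write $\phi$ in the form \eqref{E:standard}. If $V_2=\{0\}$, there is nothing to prove. Otherwise let $D$ be the derivative of $\Psi$ at some point. By Claim \ref{C:derivative}, $-D:V_2\to W_2$ is a linear order isomorphism, so $(-D)^{-1}\circ\Psi$ is a gauge-reversing bijection of $C_{V_2}$ onto itself. Hence $V_2$ is a JB-algebra. The bijection $z\mapsto\Psi(z^{-1})$ is gauge-preserving, so by Claim \ref{C:linear} it extends to a linear order isomorphism $\Lambda_2:V_2\to W_2$. Then $T=\Lambda\oplus\Lambda_2$ is as required.
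\end{proof}

\begin{proof}[Proof of Proposition \ref{P:symmetry}]
In a unital JB-algebra, the inversion is an involutive isometry of every ball centred at the unit, and the unit is its only fixed point there.

Conversely, let $\sigma$ be an involutive isometry of $B(x_0,r)$ with isolated fixed point $x_0$. By Proposition \ref{P:jordan} we have $\sigma(x)=T(x_1+x_2^{-1})$, so $\sigma$ is smooth. Its derivative $L$ at $x_0$ satisfies $L^2=I$. The map
\[
H(x)=x-x_0+L(\sigma(x)-x_0)
\]
has derivative $2I$ at $x_0$, so it is a diffeomorphism near $x_0$, and $H\circ\sigma=L\circ H$. Thus $H^{-1}$ takes small fixed vectors of $L$ to fixed points of $\sigma$. Since $x_0$ is an isolated fixed point, $L$ has no nonzero fixed vector, and so $L=-I$.

Write $x_0=a+b$ with $a\in V_1$ and $b\in V_2$. Differentiating $\sigma(e^tx_0)$ at $t=0$ gives
\[
T(a-b^{-1})=Lx_0=-x_0=-\sigma(x_0)=-T(a+b^{-1}).
\]
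Hence $a=0$. As $a$ is an order unit of $V_1$, we conclude that $V=V_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:slice}]
Let $\phi$ be the given map and $U$ its domain. The formula $\lambda x\mapsto\lambda\phi(x)$, where $\lambda>0$ and $x\in U$, defines a gauge-preserving bijection from a connected open subset of $C_V$ onto an open subset of $C_W$. By Claim \ref{C:linear} it extends to a linear order isomorphism $T$. The functionals $\omega'\circ T$ and $\omega$ agree on an open set, hence everywhere.

In the case of density matrices $T$ preserves the trace, so its adjoint is a unital linear order automorphism of the Hermitian matrices. By Kadison's theorem \cite{Kad} it is a Jordan automorphism, that is, a unitary or antiunitary conjugation. Then so is $T$.
\end{proof}

\section{Conclusion, open problems}

We have shown that Thompson's metric on an arbitrarily small ball determines a complete order unit space, and that every isometry between connected open sets comes from a global one. The only source of nonlinearity is the inversion on a direct summand which is a JB-algebra. In particular, if $V$ has no nonzero summand of this kind, then all its local isometries are linear.

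We close with two questions which we are not able to answer. The first is whether local isometries extend also for Hilbert's projective metric $\log\bigl(M(x/z)M(z/x)\bigr)$. Multiplication by scalars acts trivially in that geometry, so the argument of Subsection \ref{S:one} has no direct counterpart.

The second concerns completeness. It is not used in Subsection \ref{S:one}, but it enters through the existence of the derivative in Claim \ref{C:derivative}. Does the local statement of Theorem \ref{T:main} remain true for order unit spaces which are not complete?

\end{document}
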